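# A short proof of the Eyring–Kramers law for the stochastic Kuramoto ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund, Medvedev and Simpson found sharp asymptotics for the mean transition times between twisted states of the nearest-neighbour Kuramoto model with weak noise. We give a short proof that uses no general theorem on metastability. Each well lies in an explicit polytope whose boundary is lowest at $n$ saddles, and the law follows from the divergence theorem on this polytope.

## 1. Introduction

Let $K>0$. For $u\in(\mathbb R/\mathbb Z)^n$, with indices modulo $n$, consider

$$\theta_i=2\pi(u_i-u_{i-1}),\qquad U=-\frac K{2\pi}\sum_i\cos\theta_i,\qquad du_t=-\nabla U(u_t)\,dt+\sqrt{2\varepsilon}\,dW_t .$$

The mean phase is an independent Brownian motion. As in [1, §3], we factor it out; Section 5 shows that this does not affect the result. What remains is a diffusion $X_t$ obeying the same equation on the flat torus $\mathbb T=\Sigma/\Gamma$. Here $\Sigma=\{y\in\mathbb R^n:\sum y_i=0\}$, and $\Gamma$ is the orthogonal projection of $\mathbb Z^n$ to $\Sigma$.

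The *twisted state* $u^{(k)}$ has all $\theta_i=2\pi k/n$. Put $\mathcal M_q=\{u^{(k)}:|k|\le q\}$. For $1\le k<n/4$ define

$$a=\frac{2\pi k}n,\qquad b=\frac{\pi(2k-1)}{n-2},\qquad\text{so that}\quad 0<b<a<\frac\pi2,$$

$$H_k=\frac K{2\pi}\bigl(n\cos a-(n-2)\cos b\bigr),\qquad C_k=\frac{\sqrt{1-2/n}}{nK\kappa\cos b}\Bigl(\frac{\cos b}{\cos a}\Bigr)^{(n-1)/2}. \tag{1}$$

Here $\kappa=r+r^{-1}-2$, where $r\in(\frac13,\frac12)$ is the root of $3r-1=r^n(3-r)$ (see Lemma 3).

**Theorem.** *Let $q\ge0$ and $m=q+1<n/4$. Let $\Omega$ be the well of $u^{(m)}$, that is, its connected component in $\{U<U(u^{(m)})+H_m\}$. Let $0<\delta<\operatorname{dist}(\Omega,\mathcal M_q)$ and $\tau=\inf\{t:\operatorname{dist}(X_t,\mathcal M_q)<\delta\}$. Then*

$$\mathbb E_{u^{(m)}}\tau=C_m\,e^{H_m/\varepsilon}\,(1+o(1))\qquad(\varepsilon\to0). \tag{2}$$

*For fixed $q$ and $n\to\infty$,*

$$C_m=\frac3{4Kn}\Bigl(1+\frac{\pi^2(4q+3)-4}{4n}\Bigr)+O(n^{-3}),\qquad H_m=\frac K\pi-\Bigl(q+\frac34\Bigr)\frac{K\pi}n+O(n^{-2}). \tag{3}$$

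This is [1, Theorem 5.4], with two implicit hypotheses made explicit. That theorem says $q<n/4$, but its barrier $H_{q+1}$ is defined only for $q+1<n/4$; otherwise the starting point is not a local minimum. It also says $\delta>0$, but $\tau=0$ for large $\delta$. We allow every $\delta$ for which the target does not touch the well.

### Previous work

DeVille [2] studied metastable transitions in the Kuramoto model. Cosco and Shapira [3] found the exponential time scale for changes of winding number in a regime with $n\to\infty$.

The only proof of (2)–(3) known to us is that of Berglund, Medvedev and Simpson [1]. They classify the equilibria by Morse index and find the relevant saddles by an induction over valleys. They treat the saddle Hessian by interlacing, a Fredholm determinant and further rank-one perturbations. They then invoke the general Eyring–Kramers theorem of Bovier, Eckhoff, Gayrard and Klein [4], and its extension to symmetric potentials [5, 6].

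The classification step can be shortened by using edge variables [7, 8]. Our Lemma 1 is known, and its test direction also appears in [8].

### What is new

The contribution is the proof.

- One tangent-line inequality locates the relevant saddles. The other saddles are never classified.
- An invariant box identifies the sinks on both sides of a saddle. This proves the connection from $u^{(q+1/2)}$ to $u^{(q)}$ that is left open in [1, §5.3].
- A rank-one determinant and an explicit eigenvector give the exact prefactor (1).
- A flux identity on the polytope replaces [4, 5, 6]. Wells of equal depth and degenerate critical points need no separate treatment.

Thus Section 2 replaces Sections 4 and 5.1 of [1], and Sections 3–4 prove what [1] imports.

The flux idea goes back to Kramers [9] and to the formal asymptotics of Schuss and Matkowsky [10]; see [11] for a related rigorous method. Lemma 4 is a simple form of "levelling" [12], and Lemma 5 uses the familiar linearisation at an unstable point [13].

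Apart from basic calculus and diffusion theory, we use two textbook facts.

**Schauder estimate** [14, Theorem 6.2]. If $\Delta f-\beta\cdot\nabla f=\gamma$ in the unit ball, with $\gamma$ constant, then $|\nabla f(0)|+|\nabla^2f(0)|\le C(\sup|f|+|\gamma|)$. The constant depends only on the dimension and on a bound for $\|\beta\|_{C^1}$.

**Schilder's lower bound** [15, Chapter 3]. If $f$ is piecewise smooth, $f(0)=0$ and $\eta>0$, then

$$\liminf_{\varepsilon\to0}\ \varepsilon\log\mathbb P\Bigl(\sup_{[0,t]}|\sqrt{2\varepsilon}\,W-f|<\eta\Bigr)\ge-\frac14\int_0^t|\dot f|^2 .$$

The letters $c,C$ denote positive constants independent of $\varepsilon$.

## 2. The landscape

The edge variables identify $\mathbb T$ with $\{\theta\in(\mathbb R/2\pi\mathbb Z)^n:\sum\theta_i=0\}$. So each hyperplane $E_k=\{\theta\in\mathbb R^n:\sum\theta_i=2\pi k\}$ covers $\mathbb T$. Lengths, volumes and gradients always refer to the Euclidean metric in $u$. The noiseless flow and the Hessian are

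$$\dot\theta_i=2\pi K(\sin\theta_{i+1}-2\sin\theta_i+\sin\theta_{i-1}),\qquad \langle\nabla^2U\,y,y\rangle=2\pi K\sum_i\cos\theta_i\,(y_i-y_{i-1})^2. \tag{4}$$

**Lemma 1.** *$U$ has finitely many critical values. Its local minima, called sinks, are the $u^{(k)}$ with $|k|<n/4$. They are nondegenerate.*

*Proof.* At a critical point all $\sin\theta_i$ are equal. So for some $|\alpha|\le\pi/2$ and some $p$, there are $p$ edges equal to $\pi-\alpha$ and $n-p$ equal to $\alpha$. Then $U=-\frac K{2\pi}(n-2p)\cos\alpha$ and $(n-2p)\alpha\in\pi\mathbb Z$. This leaves finitely many values of $U$.

Suppose that some $\cos\theta_j\le0$. Add $2t$ to $\theta_j$ and subtract $t$ from two other edges. At $t=0$, the second derivative of $2\pi U/K$ is at most $-2\cos\alpha$. If $\cos\alpha=0$, it vanishes and the third derivative is $-6\sin\alpha\ne0$. In neither case is the point a local minimum.

So a local minimum has all edges equal to some $\alpha\in(-\pi/2,\pi/2)$. At such a point the Hessian is positive definite by (4). ∎

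Regard $k$ for a moment as real. Then $dH_k/dk=K(\sin b-\sin a)<0$ on $[1,n/4)$, and $H_{n/4}=0$. Hence

$$H_1>H_2>\dots>0. \tag{5}$$

Now fix an integer $1\le k<n/4$. Let $z_j\in E_k$ be the critical point with $\theta_j=\pi-b$ and all other edges equal to $b$. Its energy is $h=U(u^{(k)})+H_k$. The point $z=z_0$ is called $u^{(k-1/2)}$ in [1]. Define

$$D=D_k=\{\theta\in E_k:|\theta_i|\le\pi-b\text{ for all }i\},\qquad F_j=D\cap\{\theta_j=\pi-b\}.$$

The polytope $D$ embeds in $\mathbb T$, and $u^{(k)}$ is the only sink it contains.

**Lemma 2.**

(a) *On $F_j$ we have $U(x)\ge h+c|x-z_j|^2$. On the other faces of $D$ we have $U\ge h+c$.*

(b) *$u^{(k)}$ is the unique minimiser of $U$ on $D$.*

(c) *A point near $z$ with $U<h$ flows to $u^{(k)}$ if $\theta_0<\pi-b$, and to $u^{(k-1)}$ if $\theta_0>\pi-b$.*

*Proof.* (a) Let $g(t)=\cos b-\cos t-(t-b)\sin b$. For $|t|<\pi-b$, the derivative $g'(t)=\sin t-\sin b$ has the sign of $t-b$. Also $g(b)=0<g''(b)$. Hence $g(t)\ge c(t-b)^2$ for $|t|\le\pi-b$.

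On $E_k$ we have $\sum_{i\ne j}(\theta_i-b)=\pi-b-\theta_j$. So if $|\theta_j|=\pi-b$, then

$$\frac{2\pi}K(U-h)=\sum_{i\ne j}(\cos b-\cos\theta_i)=\sum_{i\ne j}g(\theta_i)+(\pi-b-\theta_j)\sin b .$$

Both claims follow.

(b) Since $U(u^{(k)})<h$, part (a) shows that any minimiser is interior. It is therefore a sink.

(c) By (4), $-4\pi K(1+\sin\theta_i)\le\dot\theta_i\le4\pi K(1-\sin\theta_i)$. So, modulo $2\pi$, no edge can cross $\pi/2$ upwards or $-\pi/2$ downwards, as observed in [16]. Hence the box

$$P=\Bigl\{\theta\in E_k:\ -\tfrac\pi2\le\theta_0\le\tfrac{5\pi}2,\ \ |\theta_i|\le\tfrac\pi2\text{ for }i\ne0\Bigr\}$$

is a forward invariant neighbourhood of $z$.

A critical point in $P$ has $\theta_i=\alpha$ for all $i\ne0$, and $\theta_0\in\{\alpha,\ \pi-\alpha,\ 2\pi+\alpha\}$. Since $\sum\theta_i=2\pi k$, these three cases give $u^{(k)}$, $z$ and $u^{(k-1)}$ respectively. Every gradient trajectory in $P$ converges to one of them. A trajectory with $U<h$ cannot converge to $z$. By (a), it cannot cross $P\cap\{\theta_0=\pi-b\}\subset F_0$ either. ∎

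In particular $\Omega\subset D_m$, so $\operatorname{dist}(\Omega,\mathcal M_q)>0$.

Let $A_*$ and $A$ be the Hessians of $U$ at $u^{(k)}$ and at $z$, acting on $\Sigma$.

**Lemma 3.** *$A$ has exactly one negative eigenvalue $-\lambda$, and*

$$\frac{|\det A|}{\det A_*}=\Bigl(1-\frac2n\Bigr)\Bigl(\frac{\cos b}{\cos a}\Bigr)^{n-1},\qquad\lambda=2\pi K\kappa\cos b,\qquad\kappa=\frac43+O(2^{-n}).$$

*Proof.* The substitution $\xi_i=y_i-y_{i-1}$ is an automorphism of $\Sigma$. It preserves the signatures of quadratic forms and the ratios of their determinants. It turns the two Hessian forms into

$$2\pi K\cos a\,|\xi|^2\qquad\text{and}\qquad2\pi K\cos b\,(|\xi|^2-2\xi_0^2).$$

The functional $\xi\mapsto\xi_0$ has squared norm $1-1/n$ on $\Sigma$. So $|\xi|^2-2\xi_0^2$ has eigenvalues $1,\dots,1,-(1-2/n)$. This gives the signature and the ratio.

Next try $y_i=r^i-r^{n-1-i}$ for $0\le i\le n-1$, with $0<r<1$. The equation $Ay=-2\pi K\kappa\cos b\,y$ holds in rows $1,\dots,n-2$ when $\kappa=r+r^{-1}-2$. By antisymmetry, rows $0$ and $n-1$ both reduce to $y_0+y_1=\kappa y_0$, which is $3r-1=r^n(3-r)$.

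Comparing the two sides at $\frac13$ and $\frac12$ gives a root in between. It is unique because the negative eigenvalue is unique. Finally, $0<r-\frac13<r^n<2^{-n}$. ∎

## 3. The mean hitting time

Until Section 5, take $\delta$ small. Precisely, the closed $\delta$-ball around each point of $\mathcal M_q$ is to lie in the basin of that point and to miss every $D_k$ with $m\le k<n/4$. Let $\mathcal T$ be the union of the open balls. Put

$$w(x)=\mathbb E_x\tau,\qquad w_k=w(u^{(k)}),\qquad T_k=C_ke^{H_k/\varepsilon},\qquad M=T_m+\sup w .$$

We measure all errors against $M$, and show at the end that $M=O(T_m)$. Any time polynomial in $1/\varepsilon$ is $o(M)$.

As for any elliptic diffusion on a compact manifold, $w$ is bounded. Off $\overline{\mathcal T}$ it is smooth and solves

$$Lw:=\varepsilon\Delta w-\nabla U\cdot\nabla w=-1 .$$

The Markov property gives

$$w(x)=\mathbb E_x[\tau\wedge t]+\mathbb E_x[w(X_t);\,\tau>t]. \tag{6}$$

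Let $\rho=\varepsilon/(\sqrt\varepsilon+|\nabla U(x)|)$. The function $y\mapsto w(x+\rho y)$ solves the equation in the Schauder estimate, with $\beta(y)=\frac\rho\varepsilon\nabla U(x+\rho y)$ bounded in $C^1$ and $|\gamma|\le1$. Hence, on any compact set disjoint from $\overline{\mathcal T}$,

$$\rho\,|\nabla w(x)|+\rho^2\,|\nabla^2w(x)|\le CM . \tag{7}$$

**Lemma 4 (flatness).** *If $Q$ is a compact subset of the basin of a sink $s$, then $w=w(s)+o(M)$ uniformly on $Q$.*

*Proof.* We may assume $s\in Q$. Let $B$ be a small ball around $s$ on which $\nabla^2U\ge c$, and let $t_*=\varepsilon^{-2}$.

With probability tending to one, $\sqrt{2\varepsilon}\,W$ oscillates by less than $\varepsilon^{1/4}$ on every interval $[j,j+1]$ with integer $0\le j\le t_*$. By Gronwall's inequality, on each such interval $X$ then stays within $O(\varepsilon^{1/4})$ of the noiseless trajectory started from $X_j$. The flow brings $Q$ close to $s$ in bounded time, and it contracts $B$ towards $s$ at rate $c$. So there is a constant $t_0$ such that, on this event, every path started in $Q$ satisfies:

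$$X\text{ follows the flow within }o(1)\text{ on }[0,t_0],\qquad X_t\in B\text{ for }t_0\le t\le t_*. \tag{8}$$

If $s\in\mathcal T$, take $B\subset\mathcal T$. Then (6) at time $t_0$ gives $w=o(M)$ on $Q$.

Otherwise the trajectories from $Q$ stay away from $\overline{\mathcal T}$, so $\tau>t_*$ on this event. Drive $X$ from $x\in Q$ and $X'$ from $s$ with the same noise. Convexity on $B$ gives $|X_{t_*}-X'_{t_*}|\le Ce^{-ct_*}$. By (7),

$$|w(X_{t_*})-w(X'_{t_*})|\le CM\varepsilon^{-1}e^{-ct_*}=o(M).$$

Now apply (6) at time $t_*$ to both paths. ∎

Fix $m\le k<n/4$, and let $\nu$ be the inward unit normal of $F_0$. By Lemma 2(a), $A$ is positive definite on $\nu^\perp$. So we can choose a unit vector $v$ with $Av=-\lambda v$ and $\langle v,\nu\rangle>0$. Let $\Phi$ be the standard normal distribution function.

**Lemma 5 (profile at the saddle).** *For each $y\in\Sigma$,*

$$w(z+\sqrt\varepsilon\,y)=w_{k-1}+(w_k-w_{k-1})\,\Phi\bigl(\sqrt\lambda\,\langle y,v\rangle\bigr)+o(M).$$

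*Proof.* Let $dY=-AY\,dt+\sqrt2\,dW$ with $Y_0=y$. The components of $Y$ orthogonal to $v$ are stable Ornstein–Uhlenbeck processes. Hence, almost surely,

$$e^{-\lambda t}Y_t\to Gv,\qquad G=\langle y,v\rangle+\sqrt2\int_0^\infty e^{-\lambda t}\langle v,dW_t\rangle .$$

The variable $G$ is Gaussian with variance $1/\lambda$, so $\mathbb P(G>0)=\Phi(\sqrt\lambda\langle y,v\rangle)$.

Given $\eta>0$, choose $R$ so that, with probability at least $1-\eta$, we have $|G|\ge1/R$ and $|Y_t|\le Re^{\lambda t}$ for all $t$. Work on this event.

Start $X$ at $z+\sqrt\varepsilon y$. Put $Z=X-z$, lifted to $\Sigma$, and $\sigma_t=\sqrt\varepsilon e^{\lambda t}$. We have $\nabla U(z+Z)=AZ+O(|Z|^2)$ and $\|e^{-tA}\|=e^{\lambda t}$. So as long as $|Z_s|\le2R\sigma_s$, variation of constants gives

$$|Z_t-\sqrt\varepsilon\,Y_t|\le C\int_0^te^{\lambda(t-s)}|Z_s|^2\,ds\le C'R^2\sigma_t^2 .$$

Fix a small $\sigma>0$ with $C'R\sigma<1$, and define $t_1=O(\log(1/\varepsilon))$ by $\sigma_{t_1}=\sigma$. For $t\le t_1$ the display implies the strict inequality $|Z_t|<2R\sigma_t$. By continuity both bounds therefore hold up to time $t_1$. Thus $\tau>t_1$ and

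$$|Z_{t_1}/\sigma-Gv|\le C'R^2\sigma+o(1).$$

Choose compact neighbourhoods $Q_\pm$ of the segments $\pm[1/R,R]\,v$ on which $\langle A\xi,\xi\rangle<0$ and $\pm\langle\xi,\nu\rangle>0$. Let $\sigma$ be small enough in terms of $R$. Then $X_{t_1}\in z+\sigma Q_{\operatorname{sign}G}$ with probability at least $1-\eta-o(1)$. By Taylor's formula and Lemma 2(c), $z+\sigma Q_+$ lies in the basin of $u^{(k)}$, and $z+\sigma Q_-$ lies in that of $u^{(k-1)}$.

Lemma 4 and (6) at time $t_1$ now give the claim with an error $O(\eta M)+o(M)$. Since $\eta$ is arbitrary, the lemma follows. ∎

**Lemma 6 (no other traps).** *$\sup w\le\max_{|k|<n/4}w_k+o(M)$.*

*Proof.* Let $\mathcal O$ be a union of small open balls around all the sinks. By Lemma 4 and the strong Markov property, it suffices to show that the mean time to reach $\mathcal O$ is $o(M)$, uniformly in the starting point.

Let $I(x)$ be the infimum of the action $\frac14\int|\dot\varphi+\nabla U(\varphi)|^2$ over piecewise smooth paths $\varphi$ from $x$ to $\mathcal O$, of any duration. Prepending a unit-speed segment shows that $I$ is Lipschitz. Prepending a piece of trajectory shows that $I$ is nondecreasing along the flow. So if $I(x)>0$, any limit point $x'$ of the trajectory of $x$ is a critical point with $I(x')>0$ and $U(x')\le U(x)$.

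Suppose $I\not\equiv0$. By Lemma 1, among the critical points with $I>0$ there is one of least energy. It minimises $U$ on the open set $\{I>0\}$, so it is a sink. But $I=0$ at the sinks. Hence $I\equiv0$.

Every point is therefore joined to $\mathcal O$ by a path of action less than $H_m/2$. The solution $X$ depends continuously on its starting point and on the noise path. So Schilder's bound and compactness give a constant $t$ such that, for small $\varepsilon$ and from any starting point, $X$ reaches $\mathcal O$ by time $t$ with probability at least $e^{-H_m/(2\varepsilon)}$. By the Markov property, the mean time is at most $te^{H_m/(2\varepsilon)}=o(M)$. ∎

## 4. Proof of the theorem

Fix $m\le k<n/4$ and write $d=n-1$. On $D=D_k$ the equation $Lw=-1$ reads $\varepsilon\operatorname{div}(e^{-U/\varepsilon}\nabla w)=-e^{-U/\varepsilon}$. Integrate it over $D$. The $n$ faces $F_j$ contribute equally, by cyclic symmetry. The other faces are controlled by (7) and Lemma 2(a). Thus

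$$\int_De^{-U/\varepsilon}=n\varepsilon\int_{F_0}\partial_\nu w\;e^{-U/\varepsilon}+O\bigl(Me^{-(h+c)/\varepsilon}\bigr). \tag{9}$$

**The left side.** By Lemma 2(b) and Laplace's method, it equals

$$(2\pi\varepsilon)^{d/2}(\det A_*)^{-1/2}\,e^{-U(u^{(k)})/\varepsilon}\,(1+o(1)).$$

**The right side.** Substitute $x=z+\sqrt\varepsilon y$. By (7), the functions $y\mapsto w(z+\sqrt\varepsilon y)/M$ have locally bounded second derivatives, uniformly in $\varepsilon$. So Lemma 5 may be differentiated:

$$\sqrt\varepsilon\,\partial_\nu w(z+\sqrt\varepsilon y)=(w_k-w_{k-1})\sqrt{\frac\lambda{2\pi}}\;\langle v,\nu\rangle\,e^{-\lambda\langle y,v\rangle^2/2}+o(M).$$

On $F_0$ we have $\sqrt\varepsilon|\nabla w|\le CM(1+|y|)$ by (7), and $e^{-(U-h)/\varepsilon}\le e^{-c|y|^2}$ by Lemma 2(a). By dominated convergence, the right side of (9) is

$$n\varepsilon^{d/2}e^{-h/\varepsilon}\bigl(J\,(w_k-w_{k-1})+o(M)\bigr),\qquad J=\sqrt{\frac\lambda{2\pi}}\int_{\nu^\perp}e^{-\frac12(\langle Ay,y\rangle+\lambda\langle y,v\rangle^2)}\,\langle v,\nu\rangle\,dy .$$

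The exponent equals $-\frac12\langle Ay',y'\rangle$, where $y'$ is the orthogonal projection of $y$ to $v^\perp$. This projection $\nu^\perp\to v^\perp$ has Jacobian $\langle v,\nu\rangle$, and $A$ has determinant $|\det A|/\lambda$ on $v^\perp$. Hence

$$J=\frac\lambda{2\pi}\,(2\pi)^{d/2}\,|\det A|^{-1/2}.$$

**Conclusion.** Equating the two sides and using Lemma 3, we obtain

$$w_k-w_{k-1}=\frac{2\pi}{n\lambda}\sqrt{\frac{|\det A|}{\det A_*}}\;e^{H_k/\varepsilon}+o(M)=T_k+o(M). \tag{10}$$

We have $w_k=0$ for $|k|<m$, and $w_{-k}=w_k$ by the symmetry $u\mapsto-u$. By (5), $T_k=o(M)$ for $k>m$. So (10) gives $w_k=T_m+o(M)$ whenever $m\le|k|<n/4$.

Lemma 6 now gives $M\le2T_m+o(M)$, so $M=O(T_m)$. Therefore $w_m=T_m(1+o(1))$. This is (2) for small $\delta$.

**Large $n$.** For fixed $k=m=q+1$ we have $a^2-b^2=\pi^2(4q+3)/n^2+O(n^{-3})$. Taylor expansion gives

$$\frac{2\pi}KH_m=2-\frac{\pi^2(4q+3)}{2n}+O(n^{-2}),\qquad\Bigl(\frac{\cos b}{\cos a}\Bigr)^{(n-1)/2}=1+\frac{\pi^2(4q+3)}{4n}+O(n^{-2}).$$

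Also $\sqrt{1-2/n}=1-1/n+O(n^{-2})$ and $\kappa\cos b=\frac43+O(n^{-2})$. Substituting in (1) proves (3).

## 5. Other targets

**The full range of $\delta$.** Let $\delta<\operatorname{dist}(\Omega,\mathcal M_q)$ be arbitrary. Enlarging the target decreases $w$, so $M=O(T_m)$ still holds. It remains to check (10) for $k=m$.

First, $\overline\Omega=D\cap\{U\le h\}$. Indeed, every component of $D\cap\{U<h\}$ contains a sink, so this set is $\Omega$. A point of $D$ with $U=h$ is either some $z_j$ or an interior point that is not a local minimum. In both cases it is a limit of points of $\Omega$.

Lemma 5 uses Lemma 4 only for trajectories that stay in $\Omega$ or converge to $u^{(q)}\in\mathcal T$. For these the proof is unchanged.

Now take a smooth, cyclically symmetric function $\chi$ equal to $1$ near $\overline\Omega$ and to $0$ near $\overline{\mathcal T}$. On $D\cap\{\chi\ne1\}$ we have $U\ge h+c$. There $L(\chi w)$ and $\varepsilon\nabla(\chi w)$ are $O(M)$, by (7). So (9) holds with $\chi w$ in place of $w$. Since $\chi w=w$ near $z$, (10) follows as before. This completes the proof of the theorem. ∎

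**Keeping the mean phase.** One may instead measure distance in $(\mathbb R/\mathbb Z)^n$, to twisted states with prescribed phases. Let $w'$ be the resulting mean hitting time. Then $w'\ge w$, which gives the lower bound in (2).

For the upper bound, let $\tilde w$ be the mean hitting time on $\mathbb T$ for a small radius. After that hit, (8) keeps $X$ in a small ball of radius less than $\delta/2$ around a point of $\mathcal M_q$ during $[t_0,\varepsilon^{-2}]$. Meanwhile the mean phase, a Brownian motion of variance $2\varepsilon t/n$, makes a full turn. Both events have probability tending to one, and together they force a visit to the prescribed target. Hence

$$w'\le\tilde w+\varepsilon^{-2}+o(1)\sup w' .$$

Taking suprema gives $\sup w'=O(T_m)$, and then $w'\le\tilde w+o(T_m)$. So (2) also holds for $w'$.
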